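\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Godeaux surfaces with an automorphism of order three]{The classification of numerical Godeaux surfaces with an automorphism of order three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the numerical Godeaux surfaces with an automorphism of order three form exactly two irreducible families, a rational fourfold and an elliptic ruled surface. Their automorphism group is $\Z/3\Z$, except for exactly two surfaces, for which it is $\Z/6\Z$.
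\end{abstract}

\maketitle

\section{Introduction}

We study the automorphisms of the complex surfaces of general type with the smallest invariants.

\begin{definition}
A minimal surface $S$ of general type is a {\bf numerical Godeaux surface} if $K_S^2=1$ and $p_g(S)=q(S)=0$.
\end{definition}

The torsion group of such a surface is cyclic of order at most $5$ \cite{M,R}. The surfaces with an involution were classified by Calabri, Ciliberto and Mendes Lopes \cite{CCM}, and Maggiolo \cite{Mag} studied $\Aut(S)$ when the torsion has order at least $3$. For order three, the main theorem of Palmieri \cite{Pal} asserts that no such automorphism exists.

That assertion is not correct. Palmieri reduces the problem to three numerical cases, and two of them occur. We replace it by a complete classification.

\begin{theorem}\label{t.main}
The numerical Godeaux surfaces $S$ with an automorphism $\sigma$ of order three form exactly two irreducible subvarieties of the moduli space.
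\begin{enumerate}
\item The first is rational of dimension $4$, and all its members have $\Tors(S)=\Z/3\Z$. On the general member, $\sigma$ fixes a curve of genus $2$ and four isolated points.
\item The second has dimension $2$ and is birationally ruled over an elliptic curve. All its members have $\Tors(S)=0$. On the general member, $\sigma$ has exactly five fixed points. The corresponding space of pairs $(S,\sigma)$ is birational to $\mathcal E\times\PP^1$, where $\mathcal E$ is the elliptic curve
\[
y^2=(1-x)(4x^2+7x+1).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t.aut}
Let $S$ be a numerical Godeaux surface such that $3$ divides $|\Aut(S)|$. Then $\Aut(S)=\Z/3\Z$, with exactly two exceptions. The exceptions are complex conjugate surfaces of the second family, and they have $\Aut(S)=\Z/6\Z$.
\end{theorem}

We make no assumption on the ampleness of $K_S$ or on the base locus of $|2K_S|$. The first family also contradicts the statement in \cite{Mag} that surfaces with torsion $\Z/3\Z$ have no automorphisms. Remark \ref{r.gap} locates the steps of \cite{Pal} that fail. No result of these two papers is used here.

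In section \ref{s.pre} we recover the three cases of \cite{Pal} and bound the number of moduli from below. Section \ref{s.ex} contains three explicit examples and can be read independently. Section \ref{s.i} treats the first family through the ring of the torsion cover, a method due to Reid \cite{R}. Section \ref{s.ii} excludes the second case.

The third case occupies sections \ref{s.iii}--\ref{s.end}. There we recover the surface from the expansion of its canonical ring along the bicanonical base scheme. For a reduced base scheme, the idea of unfolding the ring modulo the bicanonical sections is due to Schreyer and Stenger \cite{SS1,SS2}, and \eqref{e.quad} is an equivariant form of their four quadrics. To obtain irreducibility we also have to handle non-reduced base schemes and the solutions that do not come from surfaces (compare the ghost components of \cite{SS2}).

\subsection*{Notation}
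We write $X$ for the canonical model of $S$, $K=K_X$, $R_n=H^0(X,nK)$ and $V=R_2$. Let $\omega=e^{2\pi i/3}$. An eigenvector of $\sigma^*$ with eigenvalue $\omega^w$ has \emph{weight} $w\in\Z/3\Z$, and a representation is written as the list of its weights. At a fixed point $z$, the weight of the fibre of $K$ is $\kappa_z$. Numerical equivalence is denoted by $\sim$.

\section{Preliminary results}\label{s.pre}

We use the following facts from \cite{M}; see also \cite[\S1]{SS1}.
\begin{itemize}
\item The pencil $|2K|$ has no fixed curve on $X$, and its general member is integral.
\item The tricanonical map is birational. It sends the general bicanonical curve onto the intersection of a quadric and a cubic in $\PP^3$ (see \cite[\S2]{SS2}).
\item $\Tors(S)$ is cyclic of order at most $5$. For $0\ne\tau\in\Tors(S)$ one has $h^0(K+\tau)=1$ and $h^1(\tau)=0$.
\end{itemize}
Moreover $H^1(nK)=0$ for all $n$, and $h^0(nK+\tau)=1+\binom n2$ for $n\ge2$ and every torsion class $\tau$.

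Let $Z\subset X$ be the base scheme of $|2K|$ and $I$ its ideal. Then $B=H^0(\OO_Z)$ is a Gorenstein algebra of length $4$. We write $B_z$ for its local factors.

\begin{lemma}\label{l.Z}
\begin{enumerate}
\item[(a)] The map $R_n/VR_{n-2}\to H^0(\OO_Z(nK))$ is injective. It is bijective for $n=3,4$ and $n\ge6$. For $n=5$ its image is a hyperplane $H$ containing no non-zero $B$-submodule.
\item[(b)] $R_n\cap I^k=\Sym^kV\cdot R_{n-2k}$.
\item[(c)] $B\cong R_3$ as representations. If $z\in Z$ is fixed, the socle of $B_z$ has weight $s_z=\kappa_z+\operatorname{wt}(\det V)$, and the weights of $B_z$ are symmetric under $w\mapsto s_z-w$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Koszul complex of $Z$ and Serre duality, the map in (a) is injective with cokernel $(R_{5-n}/VR_{3-n})^*\otimes\det V$. For $n=5$ the map onto the cokernel is the trace on $\omega_Z=\OO_Z(5K)\otimes\det V^{-1}$, which is non-zero on every socle. This gives (a) and $s_z+5\kappa_z=\operatorname{wt}(\det V)$. The rest of (c) follows from Gorenstein duality, since $3K$ has weight $0$ at every fixed point. Part (b) follows from (a) by induction, because $I^k/I^{k+1}\cong B\otimes\Sym^kV$.
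\end{proof}

In particular the canonical ring is generated in degrees at most $5$.

\begin{lemma}\label{l.genus}
An integral curve $D\subset X$ with $KD=1$ has $p_a(D)\le2$. If equality holds, then $D$ is Cartier and $D\sim K$.
\end{lemma}

\begin{proof}
By \cite{AV}, the ideal $\mathcal I_D\OO_S=\OO_S(-\widetilde D)$ is invertible and has the same cohomology as $\mathcal I_D$. So $p_a(D)=(3+\widetilde D^2)/2$. The index theorem gives $\widetilde D^2\le1$, with equality only if $\widetilde D\sim K_S$. In that case $\widetilde D$ descends to a Cartier divisor on $X$.
\end{proof}

Let $R_0\subset S$ be the union of the curves fixed pointwise by $\sigma$, and put $k=K_SR_0$. Let $h$ be the number of fixed points on $S$ with cotangent weights $\{1,2\}$.

\begin{prop}\label{p.cases}
Up to replacing $\sigma$ by $\sigma^{-1}$, one of the following holds:
\begin{enumerate}
\item[(i)] $k=1$, $h=3$, $V=\{0,2\}$, $R_3=\{0,0,0,1\}$, and $\kappa=1$ along the fixed curve of $X$;
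\item[(ii)] $k=0$, $h=4$, $V=\{0,0\}$, $R_3=\{0,0,1,2\}$;
\item[(iii)] $k=0$, $h=1$, $V=\{1,2\}$, $R_3=\{0,0,1,2\}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $j=1,2$ let $\Gamma_j$ be the part of $R_0$ where $\kappa=j$, and let $k_j=K_S\Gamma_j$. Let $\mu_j$ be $\Gamma_j^2/2$ plus the number of isolated fixed points with $\kappa=j$. By the holomorphic Lefschetz formula, the trace of $\sigma$ on $\chi(nK)$ is
\begin{equation}\label{e.lef}
T_n=\frac h3+\sum_{j=1,2}\omega^{jn}\left(\frac{(n-\frac12)k_j}{1-\omega^j}-\frac{\omega^j\mu_j}3\right).
\end{equation}
The real part of $T_0=1$ gives $\mu_1+\mu_2=6-2h+3k/2$. Hence
\[
T_2=h-2-\tfrac k2+\tfrac12(k_1-k_2)(\omega^2-\omega),\qquad T_3=1+k-k_2\omega-k_1\omega^2.
\]
So the weights $0,1,2$ occur in $R_3$ with multiplicities $2+k$, $1-k_2$, $1-k_1$. As the tricanonical map is birational, $k\le1$, and we may assume $k_2=0$. Since $T_2$ is a sum of two cube roots of unity, we get the three cases.
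\end{proof}

\begin{lemma}\label{l.def}
Suppose that there is no singular point of $X$ at which $\sigma$ acts on the cotangent space as a scalar. In case (iii), every component of the moduli space of pairs through $(X,\sigma)$ has dimension at least $2$. In case (i), the dimension is at least $4$, provided that the fixed curve is a smooth Cartier divisor $\Gamma\sim K$.
\end{lemma}

\begin{proof}
The virtual representation $\sum(-1)^j\operatorname{Ext}^j(\Omega_X,\OO_X)$ has dimension $2K^2-10\chi=-8$. If $L$ is its trace, deformation theory gives the lower bound $(8-2\operatorname{Re}L)/3$. We compute $L$ by the Lefschetz formula for singular varieties \cite{BFQ}. In that formula an isolated fixed point $z$ contributes a number $\nu_z$, independent of the bundle, times the trace on the fibre.

Write $X$ near $z$ as a hypersurface in $\C^3$, with coordinates of weights $a_1,a_2,a_3$ and equation of weight $d$. Then $\kappa_z=\sum a_j-d$, and the virtual cotangent space is $\{a_1,a_2,a_3\}-\{d\}$.

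Suppose $d$ is not among the $a_j$. As $z$ is isolated, no $a_j$ is $0$. If $d\ne0$, all the $a_j$ equal $2d=\kappa_z$, which is the excluded case. If $d=0$, then $\nu_z=(1-\omega^d)/\prod(1-\omega^{a_j})=0$.

If $d$ is among the $a_j$, the other two weights are non-zero, again because $z$ is isolated. They are $\{1,2\}$, $\{2,2\}$, $\{1,1\}$ for $\kappa_z=0,1,2$, as at a smooth point.

So only the sums of the $\nu_z$ with given $\kappa_z$ matter, and these are read off from \eqref{e.lef}. In case (iii) we get $\operatorname{Re}L=(-h+\mu_1+\mu_2)/3=1$. In case (i) the isolated points give $(-h+\mu_1+\mu_2-\frac12)/3=-\frac23$. The curve gives $\frac32(1-g(\Gamma))+\frac16\Gamma^2=-\frac43$, so $\operatorname{Re}L=-2$.
\end{proof}

\section{Examples}\label{s.ex}

A minimal surface of general type with $K^2=1$ has $q=0$ \cite{Bo}. By Noether's formula, a smooth surface with $K$ nef, $K^2=1$ and Euler number $11$ is therefore a numerical Godeaux surface. The notation in each example is local to it.

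\subsection{An example of case (i)}\label{ex.1}
Consider the del Pezzo surface of degree one
\[
\Sigma=\{\eta^2+3y\xi\eta+a\eta=\xi^3\}\subset\PP(1,1,2,3),\qquad a=y^3+y^2v-v^3,
\]
with coordinates $y,v,\xi,\eta$. Its discriminant is $-27a^3v(y^2-v^2)$. So its singularities are three $A_2$ points, at $\xi=\eta=a=0$. The curve $\{v=0\}$ has a node at the smooth point $Q=(1:0:-1:1)$ of $\Sigma$.

Let $b=\xi+y^2+\lambda vy+\mu v^2$ with $\lambda,\mu$ general. The curves $\{b=0\}$ have $Q$ as their only base point. They are smooth at $Q$ and transversal to both branches of the node. Hence $\{b=0\}$ is smooth of genus $2$ and misses the $A_2$ points.

Blow up $Q$, with exceptional curve $C$, and let $D$ and $E$ be the strict transforms of $\{b=0\}$ and $\{v=0\}$. They are disjoint, $D^2=3$, and $E$ is a smooth rational $(-3)$-curve. Moreover
\[
\operatorname{div}(bv/\eta)=D+E+3C-3\{\xi=\eta=0\}.
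\]
Let $T$ be obtained by contracting $E$, and let $\pi\colon S\to T$ be the normal cover defined by $\sqrt[3]{bv/\eta}$. Over each of the four singular points of $T$, the map $\pi$ is the local universal cover. So $S$ is smooth.

On $T$ we have $D\sim-3K_T$. This divisor is ample, because on the blow-up $D\sim2E+3C$, $DC=1$, and every other curve meets $E\cup C$. Thus $K_S\sim\frac13\pi^*D$ is ample and $K_S^2=1$. Finally $e(T)=5$, so $e(S)=3\cdot5-2(4-2)=11$.

\subsection{An example of case (iii)}\label{ex.2}
Consider the surface of bidegree $(3,2)$ in $\PP^1_t\times\PP^2_{a,b,c}$ defined by
\begin{multline*}
F=t^3ab+t^2(a+b)c+t(c^2+3ac-bc-4a^2-25ab+12b^2)\\+6(c^2-ac-4bc+6b^2).
\end{multline*}
Up to a constant, the discriminant of this conic bundle is
\[
(t^3+2t^2+27t+18)^2-3t^2(5t+3)^2 .
\]
It has six simple roots, since its two cubic factors are coprime and have discriminants $18(-1538\pm873\sqrt3)$. It also vanishes to order $3$ at $t=\infty$, where the fibre is $ab=0$. So the only singularity is an $A_2$ point.

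Let $W$ be the minimal resolution and $f$ the class of a fibre. Then $W$ is a ruled surface blown up nine times, with exceptional classes $e_1,\dots,e_9$, and $K_W^2=-1$. We number them so that the two $(-2)$-curves are $A_1=e_1-e_2$ and $A_2=e_2-e_3$.

We exhibit four curves on $W$. Substituting
\begin{gather*}
a=y^2-(1+4i)y-10+14i,\qquad b=-4iy,\\
c=4\big((1-i)y^2-(7+i)y+14+10i\big)
\end{gather*}
and expanding, one finds
\begin{multline*}
F=4ya\Big(t-2-2i-\frac{10-14i}y+\frac ca\Big)\\ \cdot\big(-it^2+((1-i)y-5-3i)t+(6-3i)y-24+6i\big).
\end{multline*}
In the same way
\begin{gather*}
a=(2+\omega)y,\qquad b=2y^2-(8-\omega)y+14+8\omega,\\
c=-3\omega y^2+(4+17\omega)y+2-20\omega
\end{gather*}
gives
\begin{multline*}
F=yb\Big(t+5+4\omega-\frac{6+14\omega}y+\frac cb\Big)\\ \cdot\big((2+\omega)t^2-(3\omega y+2-8\omega)t+6(2+\omega)y-48-6\omega\big).
\end{multline*}
In both cases $(a:b:c)$ parametrizes a smooth conic, and the first bracket defines $t$ as a function of degree $3$ in $y$. Neither conic is defined over $\mathbb Q$, as the points $y=0,\infty$ show. Together with the complex conjugates, we obtain four distinct smooth rational curves $E_1,\dots,E_4$ on $W$ with $E_jf=3$. Since $K_W=\OO(1,-1)$, we have $K_WE_j=1$ and $E_j^2=-3$.

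The classes $\epsilon_l=e_l-f/2$ form an orthogonal basis of $\langle K_W,f\rangle^\perp\otimes\mathbb Q$, with $\epsilon_l^2=-1$. Write $E_j=\frac14(f-6K_W)+v_j$. Then $v_j$ lies in this space, $v_j^2=-9/4$, and its nine coordinates lie in $\frac12+\Z$. So they are all $\pm\frac12$.

The sum $E=\sum E_j$ satisfies $-12\le E^2=-12+(\sum v_j)^2$. Hence the $E_j$ are disjoint, $\sum v_j=0$ and $E\sim f-6K_W$. It follows that $E$ misses $A_1$ and $A_2$, so the first three coordinates of each $v_j$ are equal. Also $v_jv_{j'}=3/4$ for $j\neq j'$, so two of the $v_j$ agree in exactly three coordinates. After renumbering, $v_1+v_2=-v_3-v_4=\epsilon_1+\epsilon_2+\epsilon_3$. Therefore, in $\operatorname{Pic}(W)$,
\[
E_1+E_2-E_3-E_4+A_1+2A_2=3(e_1+e_2-f).
\]

Contract these six curves to get a surface $T$. The relation defines a cyclic triple cover $S\to T$ branched exactly at the five singular points, and $S$ is smooth. The pull-back of $K_T$ to $W$ is $K_W+\frac13E\sim\frac16(f+E)$. It is nef, has square $\frac13$, and vanishes only on the contracted curves. So $K_S$ is ample, $K_S^2=1$ and $e(S)=3\cdot7-2\cdot5=11$.

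\subsection{An automorphism of order six}\label{ex.3}
On $\PP^1_t\times\PP^1_q$ put
\[
\tau=1-(1-2i)t,\qquad \rho=\tau q^2-2i,\qquad \psi=t^2\rho+(1-2it)(\tau q+1+i-t).
\]
We take the cyclic cover defined by the sixth root of $g=\psi\rho^3\tau^3t^2(1-2it)^2$. Let $\Psi$, $\Lambda$, $N$ be the curves $\psi=0$, $\rho=0$, $q=\infty$. Let $F_0,F_1,F_2,F_\infty$ be the fibres $t=0$, $2it=1$, $\tau=0$, $t=\infty$.

The curve $\Lambda$ is smooth and rational. The discriminant of $\psi$ in $q$ is $\tau(1-(1+2i)t)$. So $\Psi$ is rational, and its only singularity is a tacnode at $(\infty,0)$. The intersection $\Psi\Lambda=8$ consists of two points of $F_1$, the point $(0,-1-i)$, a point over $t=-2$, and the points $F_2\cap N$ and $(\infty,0)$, each counted twice. We blow up eleven times:
\begin{itemize}
\item the two points $F_1\cap\Psi\cap\Lambda$, the point $F_1\cap N$, and $(0,-1-i)$;
\item twice at $(0,\infty)$, where $\Psi$ is tangent to $N$;
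\item twice at $F_2\cap N$, where $F_2,\Psi,\Lambda$ are mutually tangent;
\item at $(\infty,0)$, then at the remaining node of $\Psi$ and at the remaining common point of $\Lambda$ and $F_\infty$.
\end{itemize}
In the last three items call the first exceptional curve $G_0,G_2,G_\infty$ respectively. The curves along which the order of $g$ is not divisible by $6$ form five disjoint chains:
\[
\begin{array}{c|cccc|ccc|c|c|c}
&\Psi&\Lambda&F_0&G_0&G_2&N&F_\infty&F_1&G_\infty&F_2\\ \hline
\text{self-intersection}&-3&-3&-2&-2&-2&-4&-2&-3&-3&-2\\
\operatorname{ord}g \bmod 6&1&3&2&1&5&4&5&2&4&3\\
\text{coefficient in }\Delta&\frac12&\frac12&\frac13&\frac16&\frac13&\frac23&\frac13&\frac13&\frac13&0
\end{array}
\]
The last row defines a $\mathbb Q$-divisor $\Delta$.

Contract all these curves except $\Lambda$, and take the normal cover. Over the images of $\Psi$, $F_0+G_0$, $F_1$, $G_\infty$, $F_2$ it has $1,1,2,2,3$ points. They are smooth, because the local orbifold groups, of orders $6,6,3,3,2$, inject in $\Z/6\Z$. Over the remaining point, of type $\frac1{12}(1,7)$, it has one node. The contracted surface has Euler number $6$, and $\Lambda$ passes through two of its six singular points. So the minimal resolution $S$ of the cover has $e(S)=1+1+2+2+3+2=11$.

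The canonical class of the cover is the pull-back of the class $L=K+\Delta$ on the blown-up surface. This class is zero on the contracted curves and has $L^2=\frac16$. Thus $K_S^2=1$. Let $C$ be the exceptional curve over the node of $\Psi$, and put $M=C+\frac23\Psi+\frac13G_\infty$. Then $M$ is nef, $M^2=\frac23$ and $LM=\frac13$. The index theorem gives $2L\sim M$, so $K_S$ is nef. Hence $S$ is a numerical Godeaux surface with an automorphism of order $6$.

\begin{remark}\label{r.gap}
We refer to the arXiv version of \cite{Pal}. In its section 5, the contributions of negative curves to the Euler numbers of singular fibres are added even when the curves lie in one fibre. For example \ref{ex.1} this counts $6$ for fibres of Euler number $4$. In its section 10, the self-intersection of a plane curve of degree $d$ is computed without its point of multiplicity $d-6$. This wrongly excludes example \ref{ex.2}.
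\end{remark}

\section{Case (i): $k=1$, $h=3$}\label{s.i}

Let $\Gamma\subset X$ be the fixed curve, and let $x_0,x\in V$ have weights $0,2$. A section of $nK$ of weight $w$ vanishes along $\Gamma$ to an order congruent to $w-n$ modulo $3$. Hence $\operatorname{div}x_0=\Gamma+\Gamma'$, where $\Gamma'\ne\Gamma$ is integral and $K\Gamma'=1$.

\begin{lemma}\label{l.i}
We have $\Tors(S)=\langle\tau\rangle\cong\Z/3\Z$, with $\Gamma\in|K+\tau|$ and $\Gamma'\in|K-\tau|$. Every component of the moduli space of pairs in case (i) has dimension at least $4$.
\end{lemma}

\begin{proof}
By lemma \ref{l.Z}(c), $B=\{0,0,0,1\}$ has a local factor $B_P=\{0,1\}$, and $\kappa_P=2$. So $P\in\Gamma'\setminus\Gamma$. As local functions at $P$, the sections $x$ and $x_0$ have weights $1$ and $2$. The complete local ring of $\Gamma'$ is free over $\C[[x]]$ with basis $1,\theta$, where $\theta$ has weight $1$. Completing the square, the singularity of $\Gamma'$ at $P$ is $\theta^2=x^{2+3j}$ for some $j\ge0$.

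If $p_a(\Gamma')=1$, then $P$ is a node and the normalization of $\Gamma'$ is rational. It has two fixed points over $P$ and a third over $\Gamma\cap\Gamma'$, which is impossible. So by lemma \ref{l.genus}, $\Gamma'\in|K-\tau|$ and $\Gamma\in|K+\tau|$ for some torsion class $\tau\ne0$. The two curves meet transversally at one smooth point $O$.

Since $h^0(3K-\Gamma)=2$, some invariant section of $3K$ vanishes on $\Gamma$. Its divisor must be $3\Gamma$. So $3\tau=0$ and $\Tors(S)=\Z/3\Z$.

The ample curve $\Gamma'$ has connected preimage in the \'etale cover defined by $\tau$. So it is not a cuspidal rational curve, which forces $j=0$. Its normalization is then elliptic, and its three fixed points lie over $O$ and $P$. A fixed point with $\kappa\ne0$ lies on $\operatorname{div}x_0$, so it is $P$ or lies on $\Gamma$. If $X$ is singular at $P$, the cotangent weights there are $1,1,2$. Thus lemma \ref{l.def} applies whenever $\Gamma$ is smooth.

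It remains to see that such pairs are dense. Near $\Gamma$, the cover $X\to X/\sigma$ is obtained by taking the cube root of a local equation of the branch curve. Moving that curve in its linear system deforms $(X,\sigma)$. This system is the invariant part of $|3K|$, which contains $3\Gamma$ and $3\Gamma'$. Its only possible base point is the image of $O$, where the branch curve is smooth. By Bertini's theorem its general member is smooth.
\end{proof}

\begin{theorem}\label{t.i}
The pairs in case (i) form an irreducible rational variety of dimension $4$. Each of them has $\Aut(S)=\langle\sigma\rangle$.
\end{theorem}

\begin{proof}
Let $Y\to X$ be the \'etale triple cover, and let $s,t$ be the sections defining $\Gamma,\Gamma'$. We now linearize $K$ and $\tau$ so that $\sigma$ acts trivially on them along $\Gamma$. Then $s$ has weight $1$ and $t$ has weight $0$. Choose bases of eigenvectors
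\[
H^0(2K)=\langle st,x\rangle,\quad H^0(2K+\tau)=\langle t^2,y\rangle,\quad H^0(2K-\tau)=\langle s^2,x'\rangle .
\]
By the Koszul complex of $(s,t)$, none of $x,x',y$ vanishes at $O$. So they are invariant, and we scale them to be equal at a point over $O$. Then $R_3=\langle s^3,t^3,ty,sx'\rangle$.

The sections $y,t^2$ restrict to a basis of $H^0(\omega_\Gamma)$, so the hyperelliptic involution of $\Gamma$ fixes $O$. It exchanges the bundles $\omega_\Gamma\pm\tau$. Each of them has a single section up to scalars, because $\tau|_\Gamma\ne0$. Hence the involution exchanges $x^3/y^3$ and $x'^3/y^3$, and fixes $xx'/y^2$. So on $\Gamma$ the sections $xx'$ and $x^3+x'^3$ are forms $q_2$ and $q_3$ in $y,t^2$.

An invariant section vanishing on $\Gamma$ is divisible by $s^3$. After adding a multiple of $t^2$ to $y$, we get
\begin{equation}\label{e.i}
\begin{aligned}
xx'&=y^2+at^4+\gamma s^3t,\\
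x^3+x'^3&=2y^3+b_1y^2t^2+b_2yt^4+b_3t^6+s^3(\lambda ty+\mu t^3+\nu s^3).
\end{aligned}
\end{equation}
At $P$ we have $t=x=0$, hence $y=0$. Also $x'(P)=0$, since $x'/s^2$ has non-zero weight. So $\nu=0$. Along $t=0$ we then have $xx'=y^2$ and $x^3=x'^3=y^3$. Thus $(x:x':y)$ is a vertex of the triangle $x^3+x'^3+y^3-3xx'y=0$, and this cubic is divisible by $t^2$. This gives $\lambda=3\gamma$.

The map $(s,t,x,x',y)\colon Y\to\PP(1,1,2,2,2)$ is finite. It is birational onto its image, because the tricanonical map of $X$ is birational and $s/t$ generates $\C(Y)$ over $\C(X)$. The image has degree $K_Y^2=3=4\cdot6/8$, so it is the whole complete intersection \eqref{e.i}. Hence $(a,b_1,b_2,b_3,\gamma,\mu)\in\C^6$ determines $(X,\sigma)$ together with the choices made.

The remaining freedom is the two-dimensional torus of rescalings $(s,t)\mapsto(\alpha s,\beta t)$, modulo $\pm1$. It acts with finite stabilizers, since $\Aut(S)$ is finite. So the space of pairs with these choices injects in $\C^6$, and all its components have dimension at least $6$. It is non-empty by example \ref{ex.1}. Therefore it is irreducible and dense in $\C^6$. The quotient by the diagonal torus action is rational of dimension $4$.

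The subgroup $G_0\subset\Aut(S)$ preserving $\Gamma$ also preserves $\Gamma'$ and has index at most $2$. It acts faithfully and diagonally on the tangent space at $O$, so it commutes with $\sigma$. Hence it embeds in the stabilizer of the coefficients of \eqref{e.i}.

On $\Gamma$, the section $x^3-x'^3$ of $\omega_\Gamma^3$ is anti-invariant under the hyperelliptic involution. So it either vanishes simply at $O$ or is zero. Its square is $q_3^2-4q_2^3$. In the first case $b_1\ne0$, and $(\gamma,\mu)\ne(0,0)$ by finiteness of the stabilizer. In the second case $a=b_1=b_2=b_3=0$, and $\gamma\mu\ne0$ for the same reason. Either way $\beta^2=\alpha^3\beta=1$, so $G_0=\langle\sigma\rangle$. As $G_0$ is normal, every automorphism preserves its fixed curve $\Gamma$. So $\Aut(S)=G_0$.
\end{proof}

\section{Case (ii): $k=0$, $h=4$}\label{s.ii}

\begin{theorem}\label{t.ii}
No pair $(S,\sigma)$ is in case (ii).
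\end{theorem}

\begin{proof}
Let $z\in Z$ be a fixed point; one exists since $Z$ has length $4$. Here $s_z=\kappa_z$. If $\kappa_z=0$, then $I$ is generated by two invariant functions. The three weight spaces of $\OO_{X,z}$ are Cohen--Macaulay of rank one over the invariants, so those of $B_z$ have equal dimension. Then $B_z=\{0,1,2\}$ has socle of weight $0$, which is absurd.

So $\kappa_z\ne0$. By lemma \ref{l.Z}(c), $Z$ consists of two points, with $B_z=\{0,\kappa_z\}$. At each of them the generators of $I$ also have weight $\kappa_z$, so the whole cotangent space does. At a smooth point this would give $\kappa_z=2\kappa_z$. So both points are double points of $X$.

The colength $2$ of $I$ equals the multiplicity, so $I$ is a reduction of the maximal ideal. Hence $I\OO_S=\OO_S(-\Delta_1-\Delta_2)$, where the $\Delta_j$ are the fundamental cycles. The moving part $M$ of $|2K_S|$ is then free, with $M^2=0$ and $K_SM=2$, so it has genus $2$. But the bicanonical fibration of a numerical Godeaux surface has genus $3$ or $4$ \cite[Theorem 5.1]{CP}.
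\end{proof}

\section{Case (iii): $k=0$, $h=1$}\label{s.iii}

Let $x_j\in V$ have weight $j$, and put $C_j=\operatorname{div}x_j$. No curve of $X$ is fixed pointwise. Over a singular fixed point of $X$ there is an invariant $(-2)$-curve, hence at least two fixed points. As $h=1$, there is a unique point $P\in X$ with $\kappa_P=0$, and it is smooth. It lies in $Z$.

\begin{prop}\label{p.Z}
Either $Z$ is the reduced union of $P$ and a free orbit, or $B=B_P\cong\C[\theta]/(\theta^4)$.
\end{prop}

\begin{proof}
We have $B=\{0,0,1,2\}$ and $s_z=\kappa_z$. Lemma \ref{l.Z}(c) leaves two other possibilities.

The first is $I=(\theta^2,\theta'^2)$, for coordinates $\theta,\theta'$ at $P$ of weights $1,2$. Let $y\in R_3$ restrict to $\theta\theta'$. Then $y^3\equiv\theta^2\theta'^2\cdot\theta\theta'$ modulo $I^3$. By lemma \ref{l.Z}(b) the socle $\theta\theta'$ lies in $H$, a contradiction.

The second is $B=B_P\times B_Q$ with $B_P=\C$ and $B_Q=\C[\theta]/(\theta^3)$. We may assume that $\theta$ has weight $1$. Then $\kappa_Q=2$, and $x_2$ has weight $1$ as a local function at $Q$. So $C_1$ is locally a plane curve $f_3+f_6+\dots=0$, where $f_j$ is homogeneous of degree $j$ in $x_2,\theta$ and $f_3\ne0$. Recall that $p_a(C_1)=4$ and that $C_1$ is smooth at $P$.

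Suppose $C_1$ is integral. According as $f_3$ has three, two or one distinct factors, the $\delta$-invariant at $Q$ is $3$, at least $4$, or at least $6$. The normalization then has genus at most $1$ and four fixed points, or genus $0$ and three fixed points, or negative genus. All three are impossible.

So $C_1=D+D'$ with $KD=KD'=1$ and $P\in D$. Since $DC_2=2$, the curve $D$ passes smoothly through $Q$, and $D'$ has a double point there. If $p_a(D')=2$, both curves are Cartier with $DD'=1$, which is absurd. So $D'$ is rational with a node at $Q$. Then $\sigma$ has the same weight at the two fixed points of $\PP^1$, which is impossible.
\end{proof}

Thus $B$ is $\C\times\C[\theta]/(\theta^3-1)$ or $\C[\theta]/(\theta^4)$, with $\theta$ of weight $1$. In the second case this may require inverting $\sigma$. A \emph{frame} consists of such a presentation of $B$, the sections $x_1,x_2$, and an invariant generator of $K|_Z$. It identifies every $H^0(\OO_Z(nK))$ with $B$.

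Choose equivariant linear liftings $y\colon B\to R_3$, $z\colon B\to R_4$ and $w\colon H\to R_5$. We extend all linear maps $\C[x_1,x_2]$-linearly. Let $J=\ker(\Sym^2B\to B)$. By lemma \ref{l.Z} there are relations
\begin{gather}
q(y)=z(a(q))+g(q),\qquad q\in J,\quad a(q)\in B\otimes V,\quad g(q)\in\Sym^3V,\label{e.6}\\
y(b)z(b')-y(bb')z(1)\in w(H\otimes V)+y(B\otimes\Sym^2V).\label{e.7}
\end{gather}
We call $(a,H)$ the \emph{first order data}. All the coefficients vary algebraically in families.

Complete $\OO_X$ along $Z$, and trivialize $K$ so that $y(1)=1$. Put $\lambda=z(1)\in1+I$, and replace $x_j,z,w$ by $\lambda x_j,\lambda^{-1}z,\lambda^{-2}w$. Now $z(1)=1$, relation \eqref{e.6} holds modulo $I^4$, and \eqref{e.7} holds modulo $I^3$. Use $y$ to identify the completion with $B[[x_1,x_2]]$ as a module. We write $f^{(j)}$ for the term of degree $j$ of an element $f$.

\begin{lemma}\label{l.rec}
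Consider two framed surfaces with the same first order data. Let $\delta\colon B\to B\otimes\Sym^2V$ and $\gamma\colon J\to\Sym^3V$ be the differences of their maps $z^{(2)}$ and $g$. Put $\nu(q)=\delta(a(q))+\gamma(q)$.
\begin{enumerate}
\item[(a)] The two surfaces have the same $z^{(1)}$, and the same multiplication modulo $I^3$.
\item[(b)] If $\sum b_j\cdot q_j=0$ in $\Sym^3B$, with $q_j\in J$, then $\sum b_j\nu(q_j)=0$.
\item[(c)] If $\delta=0$ and $\gamma=0$, the framed surfaces are isomorphic.
\item[(d)] There is an invariant $d\in B\otimes V$ with the following property. Let $f$ be a sum of products $y(b)z(b')z(b'')$ which lies in $I^2$ and has the same term $f^{(2)}$ on both surfaces. Then the difference $\Delta f$ of the terms $f^{(3)}$ satisfies
\[
\Delta f+df^{(2)}\in H\otimes\Sym^3V .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{e.6} to $q=b\cdot b'-1\cdot(bb')$. The terms of $y(b)y(b')$ in degrees $0$ to $3$ are
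\[
bb',\qquad a(q),\qquad z^{(1)}(a(q)),\qquad z^{(2)}(a(q))+g(q).
\]
By \eqref{e.7}, $a(q)+bz^{(1)}(b')\in H\otimes V$ for all $b$. Since $H$ contains no non-zero ideal, this determines $z^{(1)}$. This proves (a). For (b), subtract the terms of degree $3$ in the two identities $\sum y(b_j)q_j(y)=0$.

For (c), choose $w$ with $w^{(1)}=0$. The coefficients in \eqref{e.7} are then the terms of degrees $1$ and $2$ of its left side. So the two surfaces satisfy the same relations \eqref{e.6} and \eqref{e.7}. These express all quadrics and cubics in $R_3$ in terms of a basis of the canonical ring over $\C[x_1,x_2]$. Hence they determine the tricanonical image of the general bicanonical curve, and so the birational image of $X$ in $\PP^1\times\PP^3$.

For (d), lemma \ref{l.Z} gives $f\in y(f^{(2)})z(1)+\Sym^3V\cdot R_5$ before the rescaling. After it, $\lambda^3f-f^{(2)}$ lies in $H\otimes\Sym^3V$ modulo $I^4$. Take for $d$ the difference of the two terms $3\lambda^{(1)}$.
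\end{proof}

We always have $\delta(1)=0$. Changing $z$ by an equivariant map $s\colon B\to\Sym^2V$ adds $s(b)-s(1)b$ to $z^{(2)}(b)$. We use these four parameters to normalize $\delta$.

\section{Case (iii) with reduced base scheme}\label{s.red}

Let $P_1\in Z$ be the point $\theta=1$. Let $p\in R_3$ and $z_P\in R_4$ lift the idempotent of $P$. Let $y_j,z_j$ lift the element $\theta^j$ of the second factor of $B$, for $j\in\Z/3\Z$. There is $e\in\C^*$ such that an invariant element of $B$ lies in $H$ exactly when its value at $P_1$ is $e$ times its value at $P$.

By weights and linear terms, the relations \eqref{e.6} read
\begin{equation}\label{e.red}
\begin{aligned}
y_j^2-y_{j+1}y_{j+2}&=m_jx_1z_{2j-1}+n_jx_2z_{2j+1}+\text{cubic},\\
py_j&=b_1x_1z_{j-1}+b_2x_2z_{j+1}+a_jx_jz_P+\text{cubic},
\end{aligned}
\end{equation}
where $\sum m_j=\sum n_j=0$ and the term in $z_P$ is absent for $j=0$. At $P$, the linear terms of $y_1,y_2$ are $a_1x_1,a_2x_2$. At $P_1$, that of $p$ is $b=b_1x_1+b_2x_2$. Up to summands independent of $j$, the linear terms of $y_j$ and $z_j$ at $P_1$ are
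\begin{equation}\label{e.lin}
\tfrac13(m_jx_1+n_jx_2)\qquad\text{and}\qquad-\tfrac13(m_{1-j}x_1+n_{2-j}x_2);
\end{equation}
the second formula comes from \eqref{e.7}.

The cubics $p(y_j^2-y_{j+1}y_{j+2})$ and $y_0^3+y_1^3+y_2^3-3y_0y_1y_2$ lie in $I^2$. By lemma \ref{l.Z}(b) their quadratic terms have coefficients in $H$. This means
\begin{equation}\label{e.quad}
b_1m_1=ea_1^2,\quad b_2n_2=ea_2^2,\quad b_1n_0+b_2m_0=-ea_1a_2,\quad \textstyle\sum m_jn_j=0 .
\end{equation}

\begin{lemma}\label{l.norm}
We have $b_1b_2\ne0$. The frame can be normalized to one of the following forms, where (B) may require inverting $\sigma$:
\begin{enumerate}
\item[(A)] $(m_j)=(m,1,-1-m)$, $(n_j)=(n,-1-n,1)$, $(a_1,a_2)=(r,1)$ and $(b_1,b_2)=(er^2,e)$, with $r\ne0$ and
\begin{equation}\label{e.E}
(m-1)(n-1)=3,\qquad nr^2+r+m=0;
\end{equation}
\item[(B)] $(m_j)=(-1,0,1)$, $(n_j)=(1,-2,1)$, $(a_1,a_2)=(0,1)$ and $b_1=b_2=e$.
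\end{enumerate}
Given $P_1$, the normalized frame is unique up to the $\C^*$-action defined by the grading.
\end{lemma}

\begin{proof}
The curves $C_1,C_2$ are integral. Indeed, a component of degree one would be invariant and would contain exactly two base points.

If $a_1a_2\ne0$, then $b_1b_2m_1n_2\neq0$ by \eqref{e.quad}. Scaling $x_1$, $x_2$ and the generator of $K$ at $P$ gives (A).

Suppose $a_1=0$. On $C_2$ we have $py_1=b_1x_1z_0$, so $b_1\ne0$ and $m_1=0$. If also $m_2=0$, then $y_1^2=y_0y_2$ and $y_2^2=y_0y_1$ on $C_2$. This gives $y_1^3=y_2^3$, although $y_1,y_2$ are independent on $C_2$. So we can scale $(m_j)$ to $(-1,0,1)$. Then \eqref{e.quad} gives $n_0=n_2$, $b_2=b_1n_2$ and $ea_2^2=b_1n_2^2$. By symmetry $a_2$ and $b_2$ cannot both vanish. So $n_2\ne0$, and we get (B).
\end{proof}

Eliminating $n$ from \eqref{e.E} gives a quadratic equation for $r$ with discriminant $(1-m)(4m^2+7m+1)$. So \eqref{e.E} is an affine model of $\mathcal E$. Inverting $\sigma$ acts on it by
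\begin{equation}\label{e.inv}
(m,n,r)\longmapsto(n,m,1/r).
\end{equation}
This involution has no fixed point on the complete curve. At a fixed point we would have $m=n=1\pm\sqrt3$ and $r=\pm1$, contradicting \eqref{e.E}.

\begin{prop}\label{p.red}
In form (B), and in form (A) with $mn\ne1$, the first order data determine $(X,\sigma)$. The value $r=1$ does not occur. The pairs with $mn=1$ depend on at most one parameter.
\end{prop}

\begin{proof}
\emph{Step 1: the points $mn=1$.} Here $\{m,n\}=\{\omega,\omega^2\}$, and $r=1$ or $r=n$. Conversely, $r=1$ implies $mn=1$. Put
\[
u=y_0+my_1+ny_2,\qquad u'=y_0+ny_1+my_2,\qquad \ell=nx_1+mx_2.
\]
The first line of \eqref{e.red} gives
\begin{align*}
uu'&=\ell\,(z_0+mz_1+nz_2)+g_0,\qquad g_0\in\Sym^3V,\\
u'(y_0+y_1+y_2)&=(x_1+x_2)(z_0+nz_1+mz_2)+\text{cubic}.
\end{align*}
We compute $g_0$ modulo $\ell$ in two ways. At $P_1$, by \eqref{e.lin}, the leading terms of $u$ and $u'$ are $mx_1+nx_2$ and $-\frac13(x_1+x_2)^2$. So $g_0$ is non-zero modulo $\ell$, and its class does not depend on $e$.

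At $P$, the relations \eqref{e.red} show that $z_0,z_1,z_2$ have linear terms $0,r^2x_1,x_2$. They then give, modulo $I^3$,
\[
u=mrx_1+nx_2+e(mr^2x_1+nx_2)^2,\qquad u'=nrx_1+mx_2+e(nr^2x_1+mx_2)^2.
\]
For $r=1$ we get $g_0\equiv0$ modulo $\ell$, a contradiction. For $r=n$ we get $g_0\equiv en(x_1+x_2)^3$, which determines $e$.

\emph{Step 2: the linear system.} Take two surfaces with the same first order data. By lemma \ref{l.rec}(b), $\nu(q)$ vanishes at each base point where the quadric $q$ is singular.

Normalize $\delta$ so that it vanishes at $P$, and so that the value at $P_1$ corresponding to $z_P$ has the form $\delta_P=Ux_1^2+Wx_2^2$. Let
\[
\delta_j=U_jx_1^2+M_jx_1x_2+W_jx_2^2
\]
be the value at $P_1$ corresponding to $z_j-z_0$. The quadrics in the first line of \eqref{e.red} are singular at $P$, so $\gamma$ vanishes on them. Their sum is singular at $P_1$, so
\begin{equation}\label{e.A}
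(m_1x_1+n_0x_2)\delta_1+(m_0x_1+n_2x_2)\delta_2=0.
\end{equation}
The differences of the $py_j$ are singular at $P_1$, so $\nu(py_j)(P_1)$ does not depend on $j$. Since $\gamma(py_j)$ has weight $j$, this determines $\gamma$ from $\delta$, and gives
\begin{equation}\label{e.B}
\begin{gathered}
a_1U=b_1U_1,\qquad b_1(M_1-M_2)=b_2U_1-a_2U,\\
a_2W=b_2W_2,\qquad b_2(M_1-M_2)=a_1W-b_1W_2 .
\end{gathered}
\end{equation}

In form (B) we get $U_1=0$. Then \eqref{e.A} gives $\delta_1=\beta x_2(x_2-x_1)$ and $\delta_2=-\beta x_2^2$. The last equation of \eqref{e.B} gives $\beta=0$, so $\delta=0$.

In form (A) we have $r\ne1$, so \eqref{e.B} determines $U,W$ and reduces to
\[
U_1=r^3W_2,\qquad M_1-M_2=r(1-r)W_2 .
\]
If $mn=1$, then \eqref{e.A} says $\delta_1=-m\delta_2$, and $W_2$ determines $\delta$. With step 1, this leaves at most one parameter.

If $mn\ne1$, then
\[
\delta_1=(mx_1+x_2)(\alpha x_1+\beta x_2),\qquad\delta_2=-(x_1+nx_2)(\alpha x_1+\beta x_2),
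\]
where
\[
m\alpha+r^3n\beta=0,\qquad(1+n)\alpha+\big(1+m+r(1-r)n\big)\beta=0 .
\]
Using $m=-r-nr^2$, the determinant is $r(r-1)(1-2mn)$. So $\delta=0$ unless $mn=\frac12$.

\emph{Step 3: the points $mn=\frac12$.} By \eqref{e.inv} we may take $m=-1$, $n=-\frac12$, $r=1\pm i$. Then $\alpha=-r^3\beta/2$. Apply lemma \ref{l.rec}(d) to $f=p(z_j^2-z_{j+1}z_{j+2})$. The element $\Delta f+df^{(2)}$ vanishes at $P$. At $P_1$, where we write $d=d_1x_1+d_2x_2$, it equals
\[
b\,\big(2\delta_j-\delta_{j+1}-\delta_{j+2}-d\,(m_{1-j}x_1+n_{2-j}x_2)\big).
\]
So the monomials of weight $2j$ in this cubic have coefficient zero. For $j=0$ the monomial $x_1^3$ gives $d_1=2\alpha$. For $j=2$ the monomial $x_1^2x_2$ gives $r^2(\alpha-\beta)=\alpha$. Thus $(r^3-r+2)\beta=0$. Since $r^3-r+2=-1\pm i$, we get $\delta=0$. Lemma \ref{l.rec}(c) finishes the proof.
\end{proof}

\begin{prop}\label{p.autred}
If $Z$ is reduced, then $\Aut(S)=\langle\sigma\rangle$.
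\end{prop}

\begin{proof}
Suppose an automorphism fixes every base point. Then $p$ is an eigenvector for it. So are $b$ and its two conjugates under $\sigma$, which are pairwise independent. Hence the automorphism is a scalar on $V$ and on the cotangent space at $P$, so it commutes with $\sigma$. By uniqueness of the normalized frame it is a scalar on $R_3$, so it is the identity.

Thus $\Aut(S)\subset S_4$. No automorphism inverts $\sigma$, by \eqref{e.inv} and the asymmetry of (B). So the stabilizer of $P$ is $\langle\sigma\rangle$, and $\Aut(S)$ is $\langle\sigma\rangle$ or the alternating group. In the latter case the involutions act trivially on the two-dimensional space $V$. The one exchanging $P$ and $P_1$ sends $p$ to a multiple of $y_0+y_1+y_2$. Then $b$ is proportional to $a_1x_1+a_2x_2$. This forces form (A) with $r=1$, which does not occur.
\end{proof}

\section{Case (iii) with non-reduced base scheme}\label{s.non}

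Now $B=\C[\theta]/(\theta^4)$. Put $y_j=y(\theta^j)$, $z_j=z(\theta^j)$ and $q_{jl}=y_jy_l-y_0y_{j+l}$, where $y_j=0$ for $j>3$. Write $H=\ker\varepsilon$, with $\varepsilon(\theta^3)=1$ and $\varepsilon(\theta)=\varepsilon(\theta^2)=0$. By lemma \ref{l.rec}(b), the values $\nu_{jl}=\nu(q_{jl})$ satisfy
\begin{equation}\label{e.syz}
\nu_{22}=\nu_{13}+\theta\nu_{12}-\theta^2\nu_{11},\quad\nu_{23}=\theta\nu_{13}-\theta^3\nu_{11},\quad\nu_{33}=\theta^2\nu_{13}-\theta^3\nu_{12}.
\end{equation}
The $a_{jl}=a(q_{jl})$ satisfy the same identities. The curve $C_2$ is smooth at $P$, and on it both $x_1$ and $y_1y_3$ vanish to order $4$. So after scaling $x_1$,
\begin{gather*}
a_{11}=c_1x_1\theta+x_2(k_1+c_4\theta^3),\qquad a_{12}=c_2x_1\theta^2+k_2x_2\theta,\\
a_{13}=x_1(1+c_3\theta^3)+k_3x_2\theta^2 .
\end{gather*}
Changing the generator of $K|_Z$ adds a multiple of $y_3$ to $y_0$, and we use this to make $c_1=0$. Then
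\begin{gather*}
a_{22}=x_1\big(1+(c_2+c_3)\theta^3\big)+(k_3+k_2-k_1)x_2\theta^2,\\
a_{23}=x_1\theta+(k_3-k_1)x_2\theta^3,\qquad a_{33}=x_1\theta^2 .
\end{gather*}
For $y_0=1$, the four expressions
\[
q_{13}q_{23}-q_{12}q_{33},\quad q_{11}q_{23}-q_{12}q_{13},\quad q_{13}^2-q_{11}q_{33},\quad q_{11}q_{22}-q_{12}^2
\]
have degree $3$ in the $y_j$. By lemma \ref{l.Z}(b), $\varepsilon$ kills their quadratic terms. This gives
\begin{gather*}
2k_3=k_1+k_2,\qquad k_1(k_3-k_1)=k_2k_3,\\
\varepsilon(1)=-2c_3,\qquad c_4=2c_2k_2-k_1(c_2-c_3).
\end{gather*}
In particular $k_1^2+k_2^2=0$.

If $k_1=0$, then $k_2=k_3=c_4=0$. On $C_1$ we would have $y_1^2=y_0y_2$ and $y_2^2=0$, so $y_1^4=0$. But the complete local ring of $C_1$ at $P$ is free over $\C[[x_2]]$ with basis $1,y_1,y_1^2,y_1^3$. So $C_1$ would have a component of multiplicity $4$, although $KC_1=2$. Hence we can scale $x_2$ so that
\[
k_1=1+i,\quad k_2=1-i,\quad k_3=1,\quad c_4=(1-3i)c_2+(1+i)c_3 .
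\]
Here $i$ is one of the two square roots of $-1$, and it is an invariant of the pair.

Up to the grading, the normalized frames differ only by the rescalings $\theta\mapsto\lambda\theta$. Under these, $\theta,x_2,x_1$ have degrees $1,2,4$, and $c_2,c_3$ have degree $3$.

\begin{lemma}\label{l.c}
We have $3c_3=(1+2i)c_2$, and $C_1$ has a tacnode at $P$.
\end{lemma}

\begin{proof}
Expand in the local coordinates $\theta=y_1$ and $x_2$, of degrees $1$ and $2$. The degrees occurring in an eigenvector are congruent modulo $3$. In each homogeneous part set $x_2=1$ and $s=\theta^2$. Put $f=s^2-3s+1$ and $\rho=s-2+i$. The relations \eqref{e.6} give the first two homogeneous parts
\begin{gather*}
y_2=(s-1-i)-c_4\theta\rho,\qquad y_3=\theta(s-2)+\zeta,\\
z_2=(s-1)+\theta\eta,\qquad x_1=f+\theta\xi,
\end{gather*}
for some polynomials $\zeta,\eta,\xi$ in $s$. They also show that $z_3$ has leading part $\theta\rho$. The leading part $\theta^4-3\theta^2x_2+x_2^2$ of $x_1$ gives the tacnode.

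The only monomials of degree at most $9$ occurring in elements of $I^4$ are $x_2^4$ and $x_2^4\theta$. So the relations for $q_{13},q_{22}$ in degree $7$ and for $q_{33}$ in degree $9$ give
\begin{align*}
\zeta&=\xi+c_3f\rho+\eta,\\
-2c_4(s-1-i)\rho&=\xi+(c_2+c_3)f\rho+(1-2i)\eta,\\
2(s-2)\zeta&=(s-1)\xi+f\eta+\text{const}.
\end{align*}
Eliminate $\xi$ and $\zeta$. With $\Phi=s^2-(4+2i)s+2+6i$, we find
\[
\Phi\eta=\rho\,\big[c_3(s-1)f-c_2(s-3)f-2c_4(s-3)(s-1-i)\big]+\text{const}.
\]
In the remainder of the right side modulo $\Phi$, the coefficient of $s$ is
\[
(1-6i)c_3+(-11+8i)c_2+(4+2i)c_4=3c_3-(1+2i)c_2 ,
\]
and it must vanish.
\end{proof}

\begin{prop}\label{p.non}
The pairs with $c_2\ne0$ depend on at most one parameter and have $\Aut(S)=\langle\sigma\rangle$. For each choice of $i$ there is at most one pair with $c_2=0$, and it has $\Aut(S)\subset\Z/6\Z$.
\end{prop}

\begin{proof}
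Normalize $z$ so that $z^{(2)}(\theta^j)$ has no term in $1\otimes\Sym^2V$, and $z^{(2)}(\theta^2)$ has no term $x_1x_2\theta^2$. For two surfaces with the same first order data, write
\begin{gather*}
\delta(\theta)=u_1x_1x_2\theta+u_2x_1^2\theta^2+u_3x_2^2\theta^3,\qquad\delta(\theta^2)=u_4x_2^2\theta+u_5x_1^2\theta^3,\\
\delta(\theta^3)=ux_1^2\theta+u_6x_2^2\theta^2+vx_1x_2\theta^3,\\
\gamma(q_{11})=\gamma_1x_1x_2^2,\qquad\gamma(q_{12})=\gamma_2x_1^3+\gamma_3x_2^3,\qquad\gamma(q_{13})=\gamma_4x_1^2x_2 .
\end{gather*}
The coefficients of $1$ in \eqref{e.syz} determine the other values of $\gamma$. The coefficients of $\theta,\theta^2,\theta^3$ in the third, second and first identity give, in turn,
\begin{gather*}
u_4=\gamma_3=\gamma_4=0,\qquad u_5=c_3u-\gamma_2;\\
u_1=iu,\qquad u_2=c_3u,\qquad u_6=0,\qquad u_3=iv-\gamma_1;\\
\gamma_2=c_2u,\qquad\gamma_1=(1-i)u_1,\qquad c_2\big(v+(1-i)u\big)=0 .
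\end{gather*}

We claim that $v=-(1-i)u$ holds also when $c_2=0$. In that case $c_3=c_4=\varepsilon(1)=0$, $\delta(\theta^2)=0$ and $\nu_{13}=\nu_{22}=\nu_{33}=0$. Modulo $I^2$ we have $z_2=y_2+ix_2$ and $z_3=y_3+ix_2y_1$. Apply lemma \ref{l.rec}(d), with $d=d_1x_1\theta^2+d_2x_2\theta$, to the following two elements; $*$ denotes a constant.
\[
\begin{array}{c|c|c}
f&f^{(2)}&\Delta f\\ \hline
y_3z_3^2&x_1^2\theta+*\,x_1x_2\theta^3&2x_1\theta^2\,\delta(\theta^3)\\
z_3(y_1z_3-y_2z_2)&2ix_1x_2\theta+*\,x_2^2\theta^3&(x_1+(1+3i)x_2\theta^2)\,\delta(\theta^3)
\end{array}
\]
The coefficients of $x_1^3\theta^3$ and $x_1^2x_2\theta^3$ give $2u+d_1=0$ and $v+(1+3i)u+2id_1=0$. The claim follows.

So $u$ determines $\delta$ and $\gamma$. By lemmas \ref{l.rec}(c) and \ref{l.c}, the framed surface is determined by $i$, by $c_2$, and by the coefficient $c$ of $x_1^2\theta$ in $z^{(2)}(\theta^3)$. Under rescaling, $c_2$ and $c$ have degrees $3$ and $6$. They are not both zero, since $\Aut(S)$ is finite. This gives both counts.

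The group $\Aut(S)$ fixes $P$ and the tangent line to $Z$, so it is abelian. It therefore acts on the normalized frames, and embeds in the group of rescalings fixing $(c_2,c)$. That group has order $3$ if $c_2\ne0$, and order $6$ otherwise.
\end{proof}

\section{Proof of the main theorems}\label{s.end}

\begin{theorem}\label{t.iii}
The pairs in case (iii) form an irreducible surface birational to $\mathcal E\times\PP^1$. Each of them has $\Tors(S)=0$.
\end{theorem}

\begin{proof}
We first check the hypothesis of lemma \ref{l.def}. If $\sigma$ is a scalar at a singular point $z$, the cotangent space has dimension $3$ and weight $\kappa_z\ne0$. In particular $z\notin Z$.

Suppose $\kappa_z=1$, so that $x_2(z)\ne0$. An element of $R_n$ of weight $w$ gives a local function of weight $w-n$. Only three generators of the canonical ring give functions of weight $1$: they are $y_1$, $z_2$ and one generator of degree $5$. The relation for $py_1$, or for $q_{13}$, contains $x_2z_2$ with a non-zero coefficient. So the cotangent vectors of weight $1$ span a space of dimension at most $2$. For $\kappa_z=2$, use the term $x_1z_1$ in the relation for $py_2$, or for $q_{23}$.

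So every component of the space of pairs has dimension at least $2$. The space is non-empty by example \ref{ex.2}. Let $\mathcal U$ be the open set where $Z$ is reduced and the data have form (A) with $mn\ne1$. By propositions \ref{p.red} and \ref{p.non}, its complement has dimension at most $1$, and
\[
(m,n,r,e)\colon\mathcal U\longrightarrow\mathcal E\times\C^*
\]
is injective. Every component therefore dominates $\mathcal E\times\C^*$. By injectivity there is only one, and the map is birational.

Suppose $\tau\ne0$ is a torsion class. As $\Tors(S)$ is cyclic of order at most $5$, $\sigma$ fixes $\tau$. So the curves $D_\pm\in|K\pm\tau|$ are invariant, and $D_++D_-$ is $C_1$ or $C_2$. If $Z$ is reduced, this is impossible because $C_1$ and $C_2$ are integral. Otherwise both $D_\pm$ pass through $P$. There $C_2$ is smooth and $C_1$ has a tacnode, which contradicts $D_+D_-=1$.
\end{proof}

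\begin{proof}[Proof of theorem \ref{t.aut}]
By theorems \ref{t.i} and \ref{t.ii} and propositions \ref{p.autred} and \ref{p.non}, we have $\Aut(S)=\Z/3\Z$ with at most two exceptions. These have $\Aut(S)=\Z/6\Z$ and are distinguished by the invariant $i$. Example \ref{ex.3} is one of them. Complex conjugation changes the sign of $i$, so it gives the other.
\end{proof}

\begin{proof}[Proof of theorem \ref{t.main}]
By theorem \ref{t.aut}, the surface $S$ determines $\sigma$ up to inversion. In case (i), the normalization in proposition \ref{p.cases} singles out $\sigma$. So lemma \ref{l.i} and theorem \ref{t.i} give the first family. Case (ii) is empty by theorem \ref{t.ii}.

In case (iii), the locus in the moduli space is birational to the quotient of the surface of theorem \ref{t.iii} by $\sigma\mapsto\sigma^{-1}$. This involution covers the free involution \eqref{e.inv} of $\mathcal E$. So the quotient is birationally ruled over an elliptic curve.

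Finally, examples \ref{ex.1} and \ref{ex.2} have ample canonical class. The general members of the two families therefore have fixed loci of the same type as these examples.
\end{proof}

\end{document}
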